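\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\newcommand{\done}{\hfill$\blacksquare$\bigskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Testing sparse polynomials over an arbitrary finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f:\F_q^n\to\F_q$ be a function that we may evaluate at points of our choice. We wish to tell whether $f$ is a polynomial with at most $s$ terms, or differs from every such polynomial on at least an $\eps$ fraction of the points. Diakonikolas, Lee, Matulef, Servedio and Wan gave a polynomial-time test for $q=2$, and asked whether for general $q$ there is a test running in time polynomial in $s$, $1/\eps$ and $q$.

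We show that there is. Our test makes $O(s^3/\eps)$ queries, a number which depends neither on $q$, nor on $n$, nor on the degree. It never rejects a sparse polynomial, and its running time is linear in $n$ and polynomial in $s$, $1/\eps$ and $\log q$. The method also gives a polynomial-time proper learning algorithm for sparse polynomials over any finite field. For Boolean functions on a finite abelian group it gives a test for Fourier sparsity, and a stability theorem, with polynomial bounds that are independent of the group.

The proof has two parts. In sections \ref{algebra_section} and \ref{algorithm_section} we use a nonsingular minor of the matrix $(f(xy))$ to map $\F_q^n$ into an algebra of dimension at most $s$. Whenever this map fails to be multiplicative the minor can be enlarged, and this leads to a decomposition of $f$ into at most $s$ nearly multiplicative functions. In sections \ref{zero_section} and \ref{monomial_section} we show that a nearly multiplicative function is close to a monomial or to zero, with a loss that is independent of the field.
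\end{abstract}

\section{Introduction}

By a {\it monomial} on $\F_q^n$ we mean a function
$$
x\ \mapsto\ x_1^{d_1}\cdots x_n^{d_n},\qquad 0\leq d_j\leq q-1,
$$
with the convention $0^0=1$. An {\it $s$-sparse polynomial} is a linear combination of at most $s$ monomials. (Larger exponents can be reduced to this range without increasing the number of terms.) For two functions on a finite set we write
$$
\dist(f,g)\ :=\ \PP(f(x)\neq g(x)),
$$
where $x$ is uniform. We say that $f$ is {\it $\eps$-far} from a class of functions if $\dist(f,g)\geq\eps$ for every $g$ in the class. A {\it query} is an evaluation of $f$ at one point, which may depend on the earlier answers. All implied constants are absolute.

Here is the main result.

\begin{theorem}\label{main_theorem}
There is a randomized algorithm which, given $s\geq1$, $0<\eps<1$ and query access to a function $f:\F_q^n\to\F_q$, makes
$$
O(s^3/\eps)
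$$
queries and behaves as follows.

$\bullet$ If $f$ is an $s$-sparse polynomial, it always accepts.

$\bullet$ If $f$ is $\eps$-far from the $s$-sparse polynomials, it rejects with probability at least $9/10$.

\noindent The algorithm uses $O(ns^3/\eps)+{\rm poly}(s,1/\eps,\log q)$ field operations, where drawing a random element counts as an operation.
\end{theorem}

The algorithmic half of the proof works in greater generality. Let $M$ be a commutative monoid, written multiplicatively, and let $K$ be a field. A {\it character} is a map $\chi:M\to K$ with $\chi(1)=1$ and $\chi(xy)=\chi(x)\chi(y)$. A function $f:M\to K$ is {\it $s$-sparse} if it is a linear combination of at most $s$ characters. Monomials are characters of $\F_q^n$ under coordinatewise multiplication.

A {\it trial} consists of a random point $z\in M$ and at most four random pairs $(v,w)\in M^2$, with any joint distribution that we can sample. A {\it decomposition} is a list of functions $g_1,...,g_r:M\to K$ and scalars $\lambda_1,...,\lambda_r$, where $0\leq r\leq s$. It {\it passes} the trial if
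$$
f(z)\ =\ \sum_i\lambda_ig_i(z),\qquad{\rm and}\qquad g_i(vw)\ =\ g_i(v)g_i(w)
$$
for every $i$ and each of the pairs. It is {\it $\delta$-good} if it passes with probability at least $1-\delta$.

\begin{theorem}\label{decomposition_theorem}
Fix a distribution of trials, an integer $s\geq1$ and $0<\delta<1$. There is a randomized algorithm which makes $O(s^3+s^2/\delta)$ queries to $f:M\to K$, and then either rejects or returns a decomposition. The $g_i$ are returned as linear combinations of $r$ translates $z\mapsto f(zy_b)$. Moreover:

$\bullet$ an $s$-sparse function is never rejected;

$\bullet$ for every $f$, the probability that the algorithm returns a decomposition which is not $\delta$-good is at most $1/10$.
\end{theorem}

The algorithm is built from the following objects. A {\it frame} of size $r\geq0$ is a pair of lists $x_1,...,x_r$ and $y_1,...,y_r$ in $M$ for which the matrix
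$$
H\ :=\ (f(x_ay_b))_{a,b\leq r}
$$
is invertible. If $f$ is $s$-sparse then every frame has size at most $s$, because $f(xy)=\sum_i\lambda_i\chi_i(x)\chi_i(y)$. Given a frame and $z\in M$, let $\alpha(z)\in K^r$ be the unique vector with
\begin{equation}\label{alpha_def}
f(zy_b)\ =\ \sum_a\alpha_a(z)f(x_ay_b),\qquad b=1,...,r.
\end{equation}
A pair $(z,w)$ is a {\it defect} of the frame if
\begin{equation}\label{defect_def}
f(zw)\ \neq\ \sum_a\alpha_a(z)f(x_aw).
\end{equation}
In that case, putting $x_{r+1}=z$ and $y_{r+1}=w$ gives a frame of size $r+1$. Indeed, after we subtract from the new row the combination of the old rows with coefficients $\alpha_a(z)$, it is nonzero in the last position and only there.
\bigskip

\noindent{\bf Remark 1.} Diakonikolas et al.\ \cite{concise} showed that $s$-sparse polynomials can be tested with $\tilde O((sq)^4/\eps^2)$ queries, in exponential time. For $q=2$, Diakonikolas, Lee, Matulef, Servedio and Wan \cite{dlmsw} found a polynomial-time test. In section 5 of their paper they ask for a test over a general finite field whose running time is polynomial in both $s$ and $q$, and they point out that their approach would need a proper learning algorithm over such fields. Theorem \ref{main_theorem} answers the question, and section \ref{learning_section} supplies the learning algorithm. For $q=2$ there are tests with fewer queries than ours, but with two-sided error: see Chakraborty, Garc\'{\i}a-Soriano and Matsliah \cite{cgm}, and Bshouty \cite{bshouty1,bshouty2}.

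These earlier tests use the fact that a sparse polynomial is close to a function of few variables. Over $\F_q$ a single monomial can depend significantly on as many as $q$ variables, so a different approach is needed to remove $q$ from the number of queries.
\bigskip

\noindent{\bf Remark 2.} We do not claim that the exponent $3$ is best possible, but the number of queries must grow at least linearly with $s$. Take $n=1$ and $q\geq100s$. A uniformly random function is $1/2$-far from the $s$-sparse polynomials, except with probability at most $q^{2s}2^qq^{-q/2}$. On the other hand, $s$ queries cannot distinguish it from a random polynomial of degree less than $s$.
\bigskip

\noindent{\bf Remark 3.} Several ingredients come from earlier work. Enlarging a minor at each counterexample is the method of Angluin \cite{angluin} and of Beimel et al.\ \cite{bbbkv} for learning automata. The latter paper learns sparse polynomials, but returns an automaton rather than a polynomial. Recovering characters by diagonalizing matrices formed from a Hankel matrix is Prony's method; see \cite{bt,mourrain}. Grigorescu, Jung and Rubinfeld \cite{gjr} used Hankel determinants to decide sparsity when $f$ is promised to be a polynomial of degree small compared with $q$, and Arora, Bhattacharyya, John and Sen \cite{abjs} test sparse polynomials of low degree over the reals. Monomials over $\F_2$ are tested in \cite{prs,gr}, and a relative of our Lemma \ref{zero_lemma}, with two independent arguments, is proved in \cite{flmm}. Lemma \ref{blr_lemma} is the argument of Blum, Luby and Rubinfeld \cite{blr}, and Lemma \ref{product_lemma} is the analysis of the product test, due to Harrow and Montanaro \cite{hm}, in the form given by Soleimanifar and Wright \cite{sw}. We include proofs of both.
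\bigskip

The next section treats three other problems. The proofs of Theorems \ref{main_theorem} and \ref{decomposition_theorem} come after it, and use nothing from it except Lemma \ref{blr_lemma}.

\section{Some other problems where the method applies}

\subsection{Learning sparse polynomials}\label{learning_section}

\begin{theorem}
Given query access to an $s$-sparse polynomial $f$ on $\F_q^n$, one can find in time ${\rm poly}(n,s,q,1/\eps)$ an $s$-sparse polynomial which, with probability at least $2/3$, is within distance $\eps$ of $f$.
\end{theorem}

\noindent{\bf Proof.} Put
$$
L\ :=\ \lceil(2s/\eps)\log(10s)\rceil,\qquad\gamma\ :=\ \frac{\eps}{10sLnq},\qquad\delta\ :=\ \frac{\gamma}{4\cdot10^5}.
$$
Apply Theorem \ref{decomposition_theorem} with the trial of section \ref{monomial_section}; the running time is accounted for in section \ref{conclusion_section}. With probability at least $9/10$ we obtain a $\delta$-good decomposition. By Lemma \ref{monomial_lemma}, each $g_i$ is then within distance $\gamma$ of some $m_i$ which is a monomial or zero.

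Choose $L$ uniform points, and evaluate every $g_i$ on the $n$ axis-parallel lines through each of them. Each evaluation point is a fixed additive translate of a uniform point. So, except with probability $sLnq\gamma\leq1/10$, all the values seen agree with those of the $m_i$. Also, except with probability $se^{-L\eps/2s}\leq1/10$, every $m_i$ with $\PP(m_i\neq0)\geq\eps/2s$ is nonzero at one of the $L$ points.

On the $j$th line through such a point, $m_i$ is a nonzero multiple of $t^{d_j}$. This determines $d_j$, since no two of the functions $1,t,...,t^{q-1}$ are proportional. We output the sum of $\lambda_im_i$ over the monomials so found. Its distance from $f$ is at most $\delta+s\gamma+\eps/2\leq\eps$. \done

\subsection{Testing Fourier sparsity}

Let $G$ be a finite abelian group and let $K=\C$. Now $s$-sparse means having at most $s$ nonzero Fourier coefficients. Gopalan et al.\ \cite{gossw} tested this property for Boolean functions on $\F_2^n$ with ${\rm poly}(s/\eps)$ queries. For a group of exponent $\Delta$, Chakraborty, Datta, Dutta, Ghosh and Sanyal \cite{cddgs} use ${\rm poly}((2s)^{\varphi(\Delta)},1/\eps)$ queries, where $\varphi$ is Euler's function. The dependence on $\Delta$ can be removed.

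\begin{theorem}\label{group_theorem}
On every finite abelian group there is a test for functions $f:G\to\{\pm1\}$ which makes $O(s^4+s^2/\eps)$ queries, always accepts if $f$ is $s$-sparse, and rejects with probability at least $9/10$ if $f$ is $\eps$-far from the $s$-sparse functions with values in $\{\pm1\}$.
\end{theorem}

We need the homomorphism test in a form that does not use inverses in the target.

\begin{lemma}\label{blr_lemma}
Let $G$ be a finite group and $T$ a semigroup. Suppose that $g:G\to T$ satisfies $g(vw)=g(v)g(w)$ for all but a fraction $\delta<1/8$ of the pairs $(v,w)$. Then $\dist(g,\rho)\leq2\delta$ for some multiplicative map $\rho:G\to T$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} Let $v,w$ be independent and uniform. For fixed $z$, both $(v^{-1}w,w^{-1}z)$ and $(v,v^{-1}w)$ are uniform on $G^2$. So, with probability at least $1-2\delta$,
$$
g(v)g(v^{-1}z)\ =\ g(v)g(v^{-1}w)g(w^{-1}z)\ =\ g(w)g(w^{-1}z).
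$$
Hence $g(v)g(v^{-1}z)$ takes one value, which we call $\rho(z)$, with probability at least $1-2\delta$. If $g(z)\neq\rho(z)$, then multiplicativity fails for at least that fraction of the factorizations of $z$. Thus $\dist(g,\rho)\leq\delta/(1-2\delta)\leq2\delta$.

Finally, for fixed $z,z'$ we have, with probability at least $1-8\delta>0$,
\begin{eqnarray*}
\rho(z)\rho(z')&=&g(zv)g(v^{-1})g(w)g(w^{-1}z')\ =\ g(zv)g(v^{-1}w)g(w^{-1}z')\\
&=&g(zw)g(w^{-1}z')\ =\ \rho(zz').
\end{eqnarray*}
\done

We also recall the uncertainty principle: if $F:G\to\C$ is $k$-sparse and not identically zero, then
\begin{equation}\label{uncertainty}
\PP(F\neq0)\ \geq\ 1/k.
\end{equation}
This holds because $\|F\|_\infty\leq\sum_\chi|\hat F(\chi)|\leq k\,\E|F|\leq k\,\PP(F\neq0)\|F\|_\infty$, where $\hat F(\chi)=\E F\overline\chi$.
\bigskip

\noindent{\bf Proof of Theorem \ref{group_theorem}.} Let a trial consist of a uniform point and a uniform pair. Run the algorithm of Theorem \ref{decomposition_theorem} with
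$$
\delta\ =\ 10^{-1}\min(\eps,\ 1/(s^2+1)),
$$
and accept unless it rejects. It suffices to show that a function with a $\delta$-good decomposition is not $\eps$-far.

Apply Lemma \ref{blr_lemma} to $(g_1,...,g_r)$, with $T=\C^r$ under coordinatewise multiplication. Each coordinate $\rho_i$ of $\rho$ is a character or zero. So $F=\sum_i\lambda_i\rho_i$ is $s$-sparse, and $\dist(f,F)\leq3\delta<\eps$. The function $F^2-1$ is $(s^2+1)$-sparse and vanishes wherever $F=f$. By (\ref{uncertainty}) it vanishes everywhere, so $F$ takes its values in $\{\pm1\}$. \done

\subsection{Boolean functions with a small Fourier tail}

It is shown in \cite{cddgs}, extending \cite{gossw}, that a Boolean function within squared $L^2$ distance $(2s)^{-\varphi(\Delta)}/8$ of an $s$-sparse complex function is close to an $s$-sparse Boolean function. If we allow the sparsity to double, then a fixed power of $s$ is enough.

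\begin{theorem}
Let $G$ be a finite abelian group, let $f:G\to\{\pm1\}$, and suppose that some $s$-sparse $g:G\to\C$ satisfies
$$
\E|f-g|^2\ \leq\ \beta\ \leq\ 10^{-11}s^{-20}.
$$
Then there is a $2s$-sparse $F:G\to\{\pm1\}$ with $\dist(f,F)\leq\beta$.
\end{theorem}

\noindent{\bf Proof.} Let $m=300s^5$, choose $v_1,...,v_m,w_1,...,w_m$ independently and uniformly, and consider the matrix $A=(f(v_aw_b))$. The corresponding matrix for $g$ has rank at most $s$. With probability at least $1/2$, its squared Frobenius distance from $A$ is at most $2\beta m^2<m^{-2}$. When this happens, the $s$ largest singular values of $A$ are at most $m$, and the others are less than $1/m$. But the product of the nonzero singular values is at least $1$, since by the Cauchy--Binet formula its square is a positive integer. It follows that
\begin{equation}\label{small_rank}
\PP({\rm rank}(A)<2s)\ \geq\ 1/2.
\end{equation}

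Next we argue as in the rank test of \cite{ks}. Suppose that for every frame of size less than $2s$, at least a fraction $8s/m$ of all pairs were defects. Start from the empty frame, read the pairs $(v_a,w_a)$ in turn, and enlarge the frame at each defect. The expected number of pairs needed to reach size $2s$ is at most $m/4$. So $A$ would have rank at least $2s$ with probability at least $3/4$, contradicting (\ref{small_rank}). We may therefore fix a frame of size $r<2s$ for which less than a fraction $8s/m$ of the pairs are defects. Since $f$ never vanishes, $r\geq1$.

Put $R(z):=(f(x_azy_b))_{a,b}H^{-1}$, so that row $a$ of $R(z)$ is $\alpha(x_az)$. If none of the $r^2$ pairs $(x_av,wy_b)$ is a defect, then $R(vw)=R(v)R(w)$. This identity thus fails with probability at most $32s^3/m<1/(9s^2)$. Let $\rho$ be the multiplicative map given by Lemma \ref{blr_lemma}. The matrices $\rho(z)$ commute and satisfy $\rho(z)^{|G|+1}=\rho(z)$. Hence they can be diagonalized simultaneously, and each diagonal entry is a character or zero. Define $F$ by
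$$
F(x_1zy_1)\ :=\ (\rho(z)H)_{11}.
$$
Then $F$ is $r$-sparse, and $\tau:=\dist(f,F)<1/(4s^2)$. As $r^2+1\leq4s^2$, we deduce from (\ref{uncertainty}) that $F^2=1$.

Finally, the Fourier coefficients of $f-F$ have size at most $2\tau$, and all but at most $3s$ of them agree with those of $f-g$. By Parseval's identity,
$$
4\tau\ =\ \E|f-F|^2\ \leq\ \beta+12s\tau^2\ \leq\ \beta+3\tau.
$$
\done

\section{Proof of Theorems \ref{main_theorem} and \ref{decomposition_theorem}}

In the first two subsections $M$ and $K$ are arbitrary, and nothing is assumed about $f$.

\subsection{Passing to a small algebra}\label{algebra_section}

Fix a frame of size $r\leq s$. We suppose that we have queried its {\it table}, by which we mean the values
$$
f(x_a),\quad f(y_b),\quad f(x_ay_b),\quad f(x_ax_cy_b),\qquad a,b,c\leq r.
$$
By (\ref{alpha_def}), computing $\alpha(z)$ then takes $r$ queries, and $\alpha(x_a)$ is the standard basis vector $e_a$. We define a commutative bilinear product $\circ$ and a linear form $\ell$ on $K^r$ by
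$$
e_a\circ e_c\ :=\ \alpha(x_ax_c),\qquad\ell(e_a)\ :=\ f(x_a).
$$
Both are determined by the table. By (\ref{defect_def}),
\begin{equation}\label{value_defect}
f(z)\ \neq\ \ell(\alpha(z))\quad\iff\quad(z,1)\ {\rm is\ a\ defect}.
\end{equation}

\subsubsection{From a failure of multiplicativity to a defect}\label{bad_section}

Call a pair $(v,w)$ {\it bad} if
$$
\alpha(vw)\ \neq\ \alpha(v)\circ\alpha(w).
$$
This can be checked with $3r$ queries. We claim that from a bad pair one can find a defect with $r$ more.

Since $H$ is invertible, the two sides remain different after multiplication by $H$. So, for some $b$,
\begin{equation}\label{bad_column}
f(vwy_b)\ \neq\ \sum_{a,c}\alpha_a(v)\alpha_c(w)f(x_ax_cy_b).
\end{equation}
If $(v,wy_b)$ is not a defect, the left side equals $\sum_a\alpha_a(v)f(x_awy_b)$. If $(w,x_ay_b)$ is not a defect, then
$$
f(x_awy_b)\ =\ \sum_c\alpha_c(w)f(x_ax_cy_b).
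$$
Together, these $r+1$ identities would contradict (\ref{bad_column}). Hence one of the $r+1$ pairs is a defect, and we learn which by querying $f(x_awy_b)$ for $a=1,...,r$.

\subsubsection{The splitting property}

We want our frames to have the following property, which the empty frame has trivially.
\bigskip

\noindent{\bf Splitting property.} The algebra $(K^r,\circ)$ is isomorphic to $K^r$ with coordinatewise multiplication.
\bigskip

Suppose that it holds, and let $\pi_1,...,\pi_r$ be the coordinates of the isomorphism. These form a basis of the linear forms on $K^r$, so we can write $\ell=\sum_i\lambda_i\pi_i$. Put
$$
g_i(z)\ :=\ \pi_i(\alpha(z)).
$$
By (\ref{alpha_def}), $g_i$ is a linear combination of the translates $z\mapsto f(zy_b)$. We call this the {\it decomposition of the frame}. It fails a trial exactly when one of the pairs is bad or, by (\ref{value_defect}), when $(z,1)$ is a defect. In particular, a trial can be carried out with $O(s)$ queries and without computing the $\pi_i$, and a failed trial yields a defect.

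\subsubsection{Checking the splitting property}

\begin{lemma}\label{split_lemma}
Given a frame of size $r\leq s$ and its table, one can do one of the following with $O(s^2)$ queries: verify the splitting property, find a bad pair, or prove that $f$ is not $s$-sparse.
\end{lemma}

\noindent{\bf Proof of the Lemma.} If $\alpha(1)\circ e_a\neq e_a$ for some $a$, then $(1,x_a)$ is bad. If
$$
(e_a\circ e_b)\circ e_c\ \neq\ e_a\circ(e_b\circ e_c)
$$
for some $a,b,c$, then the two sides cannot both equal $\alpha(x_ax_bx_c)$, so $(x_ax_b,x_c)$ or $(x_a,x_bx_c)$ is bad. Searching for such indices needs no queries. We may therefore assume that $(K^r,\circ)$ is a commutative and associative algebra with identity $\alpha(1)$.

Suppose that the minimal polynomial of every $e_a$ is a product of distinct linear factors over $K$. Then the operators of multiplication by the $e_a$ are diagonalizable and commute, so they can be diagonalized together. Because the algebra has an identity, this embeds it in the algebra of diagonal $r\times r$ matrices. Both algebras have dimension $r$, so the splitting property holds.

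Otherwise, take an $e_a$ whose minimal polynomial is not of this kind, and check the pairs $(x_a^j,x_a)$ for $1\leq j<s$. If none is bad, then
\begin{equation}\label{powers}
\alpha(x_a^j)\ =\ e_a^j,\qquad 0\leq j\leq s,
\end{equation}
the powers on the right being taken in the algebra. We claim that $f$ is then not $s$-sparse. For suppose that $f=\sum_i\lambda_i\chi_i$, with at most $s$ terms. Let $Q(X)=\sum_jQ_jX^j$ be the product of $X-t$ over the distinct values $t$ among the $\chi_i(x_a)$. For every $y\in M$,
$$
\sum_jQ_jf(x_a^jy)\ =\ \sum_i\lambda_iQ(\chi_i(x_a))\chi_i(y)\ =\ 0.
$$
Taking $y=y_1,...,y_r$ gives $\sum_jQ_j\alpha(x_a^j)=0$. By (\ref{powers}) this says that $Q(e_a)=0$, contrary to the choice of $e_a$. \done

\subsection{The algorithm, and the proof of Theorem \ref{decomposition_theorem}}\label{algorithm_section}

Let $N:=\lceil10(s+1)/\delta\rceil$, and choose $J$ uniformly from $\{0,...,N-1\}$. Start from the empty frame, and proceed as follows.

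\begin{enumerate}
\item If the frame has size $s+1$, reject. Otherwise complete its table and apply Lemma \ref{split_lemma}. If this proves that $f$ is not $s$-sparse, reject. If it gives a bad pair, find a defect, enlarge the frame, and repeat step 1.

\item The frame now has the splitting property. If $J$ trials have been made in total, return its decomposition.

\item Make a new, independent trial. If it is passed, go to step 2. If not, find a defect, enlarge the frame, and go to step 1.
\end{enumerate}

Neither kind of rejection can occur when $f$ is $s$-sparse. Each frame extends the previous one, so all the tables together cost $O(s^3)$ queries. Lemma \ref{split_lemma} is applied at most $s+1$ times, and there are fewer than $N$ trials. The total number of queries is thus $O(s^3+s^2/\delta)$.

To bound the chance of a poor output, imagine that the process is run without the stopping rule in step 2. Let $B$ be the number of trials made with a frame whose decomposition is not $\delta$-good. Each such trial fails with conditional probability greater than $\delta$, and a failure causes the frame to be enlarged. At most $s+1$ frames are ever used in trials, so
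$$
\E B\ \leq\ (s+1)/\delta.
$$
The algorithm returns a decomposition that is not $\delta$-good only if trial number $J+1$ is one of these $B$ trials. As $J$ is independent of the process, this has probability at most $\E B/N\leq1/10$. Theorem \ref{decomposition_theorem} follows.

\subsection{Nearly multiplicative functions of the zero set}\label{zero_section}

It remains to understand a single nearly multiplicative function on $\F_q^n$. On the group $(\F_q^*)^n$ we have Lemma \ref{blr_lemma}. But when $n$ is large compared with $q$, this group is a negligible part of $\F_q^n$, and we must also control how the function depends on the set of vanishing coordinates.

Fix $0<p\leq1/2$. Let $Z$ be a random subset of $[n]=\{1,...,n\}$ which contains each element independently with probability $p$, and let $\mu$ be its distribution. Let $I$ be a uniform random subset of $[n]$, independent of $Z$. What matters in the next lemma is that the constant depends on neither $p$ nor $n$.

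\begin{lemma}\label{zero_lemma}
Suppose that $h:2^{[n]}\to\{0,1\}$ satisfies
$$
\PP\big(h(Z)\neq h(Z\cap I)\,h(Z\setminus I)\big)\ \leq\ \delta.
$$
Then $\PP(h(Z)\neq k(Z))\leq10^5\delta$, where $k$ is either identically zero or the indicator of $\{Z:Z\cap S=\emptyset\}$ for some $S\subseteq[n]$.
\end{lemma}

The proof takes up the rest of this subsection. Put
$$
{\cal A}\ :=\ \{Z:h(Z)=1\},\qquad\theta\ :=\ \mu({\cal A}).
$$
We may assume that
\begin{equation}\label{theta_large}
\theta\ >\ 10^5\delta,
\end{equation}
since otherwise $k=0$ will do. Set
$$
\eta\ :=\ 6\delta/\theta\ <\ 6\cdot10^{-5},\qquad\psi\ :=\ \theta^{-1/2}h.
$$
Then $\psi$ is a unit vector in the real space $L^2(\mu)$, which is a tensor product of $n$ two-dimensional spaces.

\subsubsection{Approximation by a product function}

Let $\xi$ be a unit vector in a tensor product of $n$ two-dimensional Euclidean spaces. On the tensor square of this space, let $W_j$ be the operator that exchanges the two copies of the $j$th factor, and let $W_I=\prod_{j\in I}W_j$. Then $\Pi:=\E_IW_I=\prod_j(1+W_j)/2$ is an orthogonal projection. Define
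$$
P(\xi)\ :=\ \|\Pi(\xi\otimes\xi)\|^2\ =\ \E_I\langle\xi\otimes\xi,\ W_I(\xi\otimes\xi)\rangle,
$$
and let $\omega(\xi)$ be the maximum of $\langle\xi,\phi_1\otimes\cdots\otimes\phi_n\rangle^2$ over unit vectors $\phi_j$.

\begin{lemma}[\cite{hm,sw}]\label{product_lemma}
We have $P(\xi)\leq(2+\omega(\xi)^2)/3$.
\end{lemma}

\noindent{\bf Proof of the Lemma.} For $n=1$ both sides equal $1$. For $n\geq2$, a singular value decomposition with respect to the first factor gives
$$
\xi\ =\ \sqrt t\,a_1\otimes b_1+\sqrt{1-t}\,a_2\otimes b_2,\qquad1/2\leq t\leq1,
$$
where $a_1,a_2$ are orthonormal, and so are $b_1,b_2$. Writing $a_ia_j$ for $a_i\otimes a_j$, and likewise for the $b$'s, the image of $\xi\otimes\xi$ under $(1+W_1)/2$ is
$$
t\,a_1a_1\otimes b_1b_1+(1-t)\,a_2a_2\otimes b_2b_2+\sqrt{t(1-t)}\,\frac{a_1a_2+a_2a_1}{\sqrt2}\otimes\frac{b_1b_2+b_2b_1}{\sqrt2}.
$$
The three left-hand factors are orthonormal, and the remaining projections act only on the right-hand factors, which are unit vectors. So
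$$
P(\xi)\ \leq\ t^2P(b_1)+(1-t)^2+t(1-t)\ =\ t^2P(b_1)+1-t.
$$
Also $\omega(\xi)\geq t\,\omega(b_1)$. By induction,
$$
3P(\xi)\ \leq\ \omega(\xi)^2+2t^2-3t+3\ \leq\ \omega(\xi)^2+2.
$$
\done

We apply this to $\psi$. For fixed $I$, regard $\psi$ as an element of the tensor product of two spaces, one for $I$ and one for its complement, and let $\sigma_1\geq\sigma_2\geq\cdots$ be its singular values. Let $\delta_I$ be the probability in the hypothesis of Lemma \ref{zero_lemma}, conditioned on $I$. The function $\theta^{-1/2}h(Z\cap I)h(Z\setminus I)$ has rank at most one, and its squared distance from $\psi$ is $\delta_I/\theta$. Hence $\sigma_1^2\geq1-\delta_I/\theta$, and
$$
\langle\psi\otimes\psi,\ W_I(\psi\otimes\psi)\rangle\ =\ \sum_i\sigma_i^4\ \geq\ 1-2\delta_I/\theta.
$$
Averaging gives $P(\psi)\geq1-2\delta/\theta$, and then Lemma \ref{product_lemma} gives $\omega(\psi)\geq\omega(\psi)^2\geq1-\eta$.

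Since $\psi\geq0$, we may replace the factors of a maximizing product by their absolute values. We obtain $\Phi=\phi_1\otimes\cdots\otimes\phi_n$, where each $\phi_j:\{0,1\}\to[0,\infty)$ has norm one, such that
\begin{equation}\label{close_product}
\|\psi-\Phi\|^2\ \leq\ 2\eta.
\end{equation}

\subsubsection{Approximation by a subcube}

Now we use the fact that $\psi$ has only one nonzero value, which means that $\psi^{1+it}=\theta^{-it/2}\psi$ for real $t$. For $0\leq t\leq1$, the map $a\mapsto a^{1+it}$ is $\sqrt2$-Lipschitz on $[0,\infty)$. So (\ref{close_product}) gives
$$
\|\Phi^{1+it}-\theta^{-it/2}\Phi\|^2\ \leq\ (1+\sqrt2)^2\cdot2\eta\ \leq\ 12\eta.
$$
Both functions on the left have norm one. Therefore $|\E\Phi^{2+it}|\geq1-6\eta$, and
\begin{equation}\label{char_function}
\prod_j|\E\phi_j^{2+it}|^2\ \geq\ 1-12\eta.
\end{equation}

Let $p_j:=p\,\phi_j(1)^2$, so that $1-p_j=(1-p)\phi_j(0)^2$. If $\phi_j$ vanishes at a point, its factor in (\ref{char_function}) is $1$; we leave such $j$ out of the next two sums. For the other $j$, put $D_j:=\log(\phi_j(1)/\phi_j(0))$. The corresponding factor is
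$$
1-2p_j(1-p_j)(1-\cos tD_j).
$$
Taking logarithms, we find that
$$
\sum_jp_j(1-p_j)(1-\cos tD_j)\ \leq\ -\frac12\log(1-12\eta)\ \leq\ 12\eta.
$$
We integrate over $0\leq t\leq1$ and use $1-(\sin D)/D\geq\min(1,D^2)/7$. This gives
\begin{equation}\label{sum_small}
\sum_jp_j(1-p_j)\min(1,D_j^2)\ \leq\ 84\eta.
\end{equation}

Next we replace each $\phi_j$ by a unit vector $\kappa_j$ which is a positive multiple of the indicator of a subset of $\{0,1\}$. There are three cases.
\bigskip

$\bullet$ If $\phi_j$ vanishes at a point, take $\kappa_j=\phi_j$.
\bigskip

$\bullet$ If $|D_j|>1$, let $\kappa_j$ be supported at $1$ when $p_j\geq1/2$, and at $0$ otherwise. Then
$$
1-\langle\phi_j,\kappa_j\rangle^2\ =\ \min(p_j,1-p_j)\ \leq\ 2p_j(1-p_j).
$$

$\bullet$ If $|D_j|\leq1$, take $\kappa_j=1$. The larger value of $\phi_j$ is at least $1$, so
\begin{eqnarray*}
1-\langle\phi_j,\kappa_j\rangle^2&=&p(1-p)(\phi_j(1)-\phi_j(0))^2\\
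&=&p_j(1-p_j)\big(\phi_j(0)^{-1}-\phi_j(1)^{-1}\big)^2\\
&\leq&p_j(1-p_j)(e^{|D_j|}-1)^2\ \leq\ 3p_j(1-p_j)D_j^2.
\end{eqnarray*}

The product $\kappa$ of the $\kappa_j$ is the normalized indicator of a subcube
$$
{\cal C}\ =\ \{Z\ :\ Z\cap S=\emptyset,\ Z\supseteq S'\}.
$$
By (\ref{sum_small}) we have $\langle\Phi,\kappa\rangle^2\geq1-252\eta$, and so $\|\Phi-\kappa\|^2\leq504\eta$. With (\ref{close_product}) this gives $\|\psi-\kappa\|^2\leq570\eta$, whence
$$
\frac{\mu({\cal A}\cap{\cal C})}{\mu({\cal A})}\cdot\frac{\mu({\cal A}\cap{\cal C})}{\mu({\cal C})}\ =\ \langle\psi,\kappa\rangle^2\ \geq\ 1-570\eta\ \geq\ \frac12.
$$
Neither fraction exceeds $1$, so each is at least $1-570\eta$. In particular $\mu({\cal C})\leq2\theta$, and
\begin{equation}\label{tau_bound}
\tau\ :=\ \mu({\cal A}\triangle{\cal C})\ \leq\ 570\eta\cdot3\theta\ \leq\ 2\cdot10^4\delta.
\end{equation}

\subsubsection{Proof that $S'$ is empty}

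Suppose that $j\in S'$, and let $\mu'$ be the distribution of $Z\setminus\{j\}$. Let ${\cal B}$ be the family of sets $Y\subseteq[n]\setminus\{j\}$ with
$$
h(Y\cup\{j\})\ =\ 1,\qquad h(Y)\ =\ 0.
$$
If $Y\in{\cal B}$ is partitioned into $Y_1$ and $Y_2$, then the three identities
\begin{eqnarray*}
h(Y\cup\{j\})&=&h(Y_1\cup\{j\})\,h(Y_2),\\
h(Y\cup\{j\})&=&h(Y_1)\,h(Y_2\cup\{j\}),\\
h(Y)&=&h(Y_1)\,h(Y_2)
\end{eqnarray*}
cannot all hold, because the first two force $h(Y_1)=h(Y_2)=1$. Given $Z\setminus\{j\}$ and $I\setminus\{j\}$, these are the three possible forms of the identity in Lemma \ref{zero_lemma}, and they occur with probabilities $p/2$, $p/2$ and $1-p$. It follows that
$$
p\,\mu'({\cal B})\ \leq\ 2\delta.
$$

On the other hand, suppose that $Y\cup\{j\}\in{\cal C}$ but $Y\notin{\cal B}$. As $j\in S'$, we have $Y\notin{\cal C}$. So either $Y\cup\{j\}\in{\cal C}\setminus{\cal A}$ or $Y\in{\cal A}\setminus{\cal C}$. Since $p\leq1-p$, this shows that
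$$
p\,\mu'({\cal B})\ \geq\ \mu({\cal C})-\tau\ \geq\ \theta-2\tau.
$$
Thus $\theta\leq2\tau+2\delta$, which contradicts (\ref{theta_large}) and (\ref{tau_bound}). Hence $S'=\emptyset$, and Lemma \ref{zero_lemma} follows from (\ref{tau_bound}).

\subsection{Nearly multiplicative functions on $\F_q^n$}\label{monomial_section}

Take $Z$ and $I$ as above, with $p=1/q$. Let $u,u'$ be uniform in $(\F_q^*)^n$, all four variables being independent. For $Y\subseteq[n]$, let $\iota_Y\in\F_q^n$ be the vector that is $0$ on $Y$ and $1$ elsewhere. Our trial consists of the point
$$
z\ =\ u\,\iota_Z,
$$
which is uniform on $\F_q^n$, together with the four pairs
\begin{equation}\label{four_pairs}
(u,u'),\qquad(\iota_{Z\cap I},\iota_{Z\setminus I}),\qquad(\iota_Z,\iota_Z),\qquad(u,\iota_Z).
\end{equation}

\begin{lemma}\label{monomial_lemma}
Let $g:\F_q^n\to\F_q$. Suppose that for each of the pairs $(v,w)$ in (\ref{four_pairs}) we have $\PP(g(vw)\neq g(v)g(w))\leq\delta<1/8$. Then $\dist(g,m)\leq4\cdot10^5\delta$, where $m$ is a monomial or zero.
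\end{lemma}

\noindent{\bf Proof of the Lemma.} By the first pair and Lemma \ref{blr_lemma}, there is a multiplicative map $\rho:(\F_q^*)^n\to\F_q$ with $\PP(g(u)\neq\rho(u))\leq2\delta$. Let $h(Y)$ be $1$ if $g(\iota_Y)\neq0$, and $0$ otherwise. By the second pair, $h$ satisfies the hypothesis of Lemma \ref{zero_lemma}; let $k$ be the function which that lemma provides. By the third pair, $g(\iota_Z)=h(Z)$ with probability at least $1-\delta$. Using the fourth pair, we conclude that
\begin{equation}\label{factored}
\PP\big(g(u\iota_Z)\neq\rho(u)k(Z)\big)\ \leq\ \delta_1\ :=\ (10^5+4)\delta.
\end{equation}

If $\rho$ or $k$ is identically zero, take $m=0$. Otherwise $k$ is the indicator of $Z\cap S=\emptyset$, and $\rho$ is a homomorphism to $\F_q^*$. Since $\F_q^*$ is cyclic,
$$
\rho(u)\ =\ \prod_{j\in T}u_j^{d_j},\qquad1\leq d_j\leq q-2,
$$
for some possibly empty $T\subseteq[n]$. Define
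$$
m(x)\ :=\ \prod_{j\in T}x_j^{d_j}\prod_{j\in S\setminus T}x_j^{q-1}.
$$
Then $m(u\iota_Z)=\rho(u)k(Z)$ except on the event
$$
{\cal E}\ :=\ \{Z\cap S=\emptyset,\ Z\cap T\neq\emptyset\}.
$$

To bound the probability of ${\cal E}$, condition on the point $z=u\iota_Z$. This fixes $Z$ and $g(z)$, but leaves the $u_j$ with $j\in Z$ independent and uniform in $\F_q^*$. On ${\cal E}$, the value $\rho(u)k(Z)=\rho(u)$ is therefore uniform on a coset of a nontrivial subgroup of $\F_q^*$. So it differs from $g(z)$ with probability at least $1/2$, and (\ref{factored}) gives $\PP({\cal E})\leq2\delta_1$. Hence $\dist(g,m)\leq3\delta_1\leq4\cdot10^5\delta$. \done

\subsection{The choice of $\delta$, and the running time}\label{conclusion_section}

The test of Theorem \ref{main_theorem} runs the algorithm of section \ref{algorithm_section} with $M=\F_q^n$, $K=\F_q$, the trial just described, and
$$
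\delta\ :=\ \frac{\eps}{10^6s}.
$$
It accepts if that algorithm reaches the point of returning a decomposition. An $s$-sparse polynomial is always accepted, and the number of queries is $O(s^3+s^2/\delta)=O(s^3/\eps)$.

Suppose that $f$ has a $\delta$-good decomposition. Lemma \ref{monomial_lemma} applies to each $g_i$, and gives functions $m_i$, each a monomial or zero, with
$$
\dist\Big(f,\ \sum_i\lambda_im_i\Big)\ \leq\ \delta+4\cdot10^5s\delta\ <\ \eps.
$$
So a function that is $\eps$-far from the $s$-sparse polynomials has no $\delta$-good decomposition. By Theorem \ref{decomposition_theorem}, it is rejected with probability at least $9/10$.

Finally, we count operations. Each query point is obtained from stored points by $O(1)$ multiplications in $\F_q^n$, and each trial is sampled with $O(n)$ operations. This accounts for the term $O(ns^3/\eps)$. Everything else is linear algebra in dimension at most $s$, apart from the condition on minimal polynomials in Lemma \ref{split_lemma}. Over $\F_q$ that condition says that $e_a^q=e_a$, which is checked by repeated squaring with ${\rm poly}(s)\log q$ operations and no queries. The test never computes the $\pi_i$. (When they are wanted, as in section \ref{learning_section}, the simultaneous diagonalization takes time ${\rm poly}(s,q)$, by trying every element of $\F_q$ as an eigenvalue.) This proves Theorem \ref{main_theorem}.

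\end{document}
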